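\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bV}{{\bf V}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Da}{\ensuremath{({\rm Da})}}
\newcommand{\Dabs}{\ensuremath{({\rm Da})^{\rm abs}}}
\newcommand{\UF}{{\rm UF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Davies' representation and cardinal arithmetic}
\author{Claude}
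\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35; Secondary 03E05, 03E50, 26B40}

\begin{document}

\begin{abstract}
We determine which values of $2^{\aleph_0}$ and $2^{\aleph_1}$ are compatible with the statement that every function on the plane has the form $\sum_n g_n(x)h_n(y)$. In particular, this statement is consistent with $\aleph_1<2^{\aleph_0}<2^{\aleph_1}$, which answers a question of Larson, Miller, Stepr\=ans and Weiss. We also give an equivalent of the statement in ZFC, and show that asking for absolute convergence makes it strictly stronger.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We study the statement
\begin{enumerate}
\item[\Da] for every $f:\bR^2\to\bR$ there are $g_n,h_n:\bR\to\bR$ such that $f(x,y)=\sum_{n=0}^\infty g_n(x)h_n(y)$ for all $x,y$,
\end{enumerate}
and its variant \Dabs, in which the series has to converge absolutely at every point. Davies \cite{Da} derived \Da\ from CH. Shelah \cite[\S3]{Sh97} derived it from ${\bf MA}(\sigma\text{-centered})$, that is, from $\mathfrak p=\con$, and showed that it fails after adding $\aleph_2$ Cohen reals. Ros{\l}anowski and Shelah \cite[\S2]{RoSh} then forced \Dabs\ together with $\mathfrak b=\aleph_1$ and $\con=\kappa$, for any uncountable $\kappa=\kappa^{<\kappa}$.

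All these models satisfy $2^{<\con}=\con$. Larson, Miller, Stepr\=ans and Weiss \cite[\S5]{LMSW} asked whether $2^{<\con}>\con$ is consistent with the existence of a universal function on the reals, and of a Borel one. Both are consequences of \Da. Our main result (\ref{main}) answers these questions and gives the exact range of $(2^{\aleph_0},2^{\aleph_1})$:

\begin{quote}\em
Assume GCH and let $\aleph_2\leq\kappa\leq\Lambda$ be cardinals. Some cofinality preserving extension satisfies \Da, $2^{\aleph_0}=\kappa$ and $2^{\aleph_1}=\Lambda$ if and only if $\kappa$ is regular and either $\Lambda=\kappa$ or $\cf(\Lambda)>\kappa$. In each such case \Dabs\ can be made to hold, and can be made to fail.
\end{quote}

In the first section we show that \Da\ holds exactly when every subset of the plane is a countable intersection of countable unions of rectangles (\ref{equiv}). The second section contains the restrictions on cardinal arithmetic, which are essentially known. The main work is in the third section, where we force a universal function $\kappa\times\kappa\to\kappa$ while making $2^{\aleph_1}$ larger than $\kappa$. In the last section we pass from such a function to \Da\ by ccc forcing.

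\medskip
\noindent{\bf Notation.} In forcing, $p\leq q$ means that $q$ is stronger than $p$. Names carry a dot. The letters $\kappa,\lambda,\nu,\theta,\rho,\sigma,\Lambda$ denote infinite cardinals, $\con=2^{\aleph_0}$, and $\mathfrak b$ is the unbounding number.

\section{Series and rectangles}

\begin{definition}
A {\em rectangle} in $X\times Y$ is a set $A\times B$, where $A\subseteq X$ and $B\subseteq Y$ are arbitrary. We write $\cR_\sigma$ for the family of countable unions of rectangles, and $\cR_{\sigma\delta}$ for the family of countable intersections of members of $\cR_\sigma$. A {\em step function} is a real function which is constant on each piece of a finite partition of $X\times Y$ into rectangles.
\end{definition}

The finite unions of rectangles form an algebra $\mathcal A$. The step functions are the functions with finite range and all fibres in $\mathcal A$.

\begin{theorem}\label{single}
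For $f:X\times Y\to\bR$ the following are equivalent.
\begin{enumerate}
\item[(a)] $f(x,y)=\sum_n g_n(x)h_n(y)$ for some $g_n:X\to\bR$, $h_n:Y\to\bR$.
\item[(b)] The sets $\{f\geq t\}$ and $\{f\leq t\}$ are in $\cR_{\sigma\delta}$ for all rational $t$.
\item[(c)] $f$ is a pointwise limit of a sequence of step functions.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $s_n$ be the sum of the first $n$ terms. An open subset of $\bR^n\times\bR^n$ is a countable union of rectangles, so $\{s_n>t\}\in\cR_\sigma$ for every $t$. Now
\[\{f\geq t\}=\bigcap_{k\geq1}\bigcup_{n\geq k}\{s_n>t-1/k\},\]
and the same applies to $-f$.

(b)$\Rightarrow$(c). For rationals $t<t'$, the set $\{t<f<t'\}$ is a countable union of countable intersections of members of $\mathcal A$. So for each $k$ we can cover $X\times Y$ by sets $C_{k,j}=\bigcap_n C_{k,j,n}$ ($j<\omega$), where $C_{k,j,n}\in\mathcal A$ decreases with $n$, and choose reals $t_{k,j}$ with $|f-t_{k,j}|<2^{-k}$ on $C_{k,j}$.

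Let $\psi_{k,n}(w)=t_{k,j}$ for the least $j\leq n$ with $w\in C_{k,j,n}$, and let $\psi_{k,n}(w)=0$ if there is no such $j$. This is a step function. For fixed $k$ and $w$ its value is eventually constant in $n$, say equal to $\psi_k(w)$, and $|\psi_k-f|<2^{-k}$. Write $[t]_k$ for the point of $[-2^{1-k},2^{1-k}]$ nearest to $t$, and put
\[f_n=\psi_{0,n}+\sum_{k<n}[\psi_{k+1,n}-\psi_{k,n}]_k .\]
These are step functions. Since $|\psi_{k+1}-\psi_k|<2^{1-k}$, dominated convergence gives $f_n\to\psi_0+\sum_k(\psi_{k+1}-\psi_k)=f$.

(c)$\Rightarrow$(a). Let step functions $f_n$ converge to $f$, and put $f_{-1}=0$. Write $f_n-f_{n-1}$ as a finite sum of multiples of characteristic functions of {\em disjoint} rectangles, and list these finite blocks one after another. At a given point at most one term of each block is nonzero. Hence a partial sum ending in the $n$th block equals $f_{n-1}$ or $f_n$ at that point, and the series converges to $f$.
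\end{proof}

\begin{conclusion}\label{equiv}
\Da\ holds if and only if every subset of $\bR^2$ is in $\cR_{\sigma\delta}$.
\end{conclusion}

\begin{proposition}\label{abs}
If \Da\ holds and $\mathfrak b=\con$, then \Dabs\ holds.
\end{proposition}

\begin{proof}
Identify $\bR$ with $\con$, and let step functions $f_n$ converge to $f$. Choose $m_{x,y}\in{}^\omega\omega$ so that $|f_n(x,y)-f(x,y)|\leq2^{-k}$ for $n\geq m_{x,y}(k)$. Let $d_x\in{}^\omega\omega$ eventually dominate $m_{x,y}$ and $m_{y,x}$ for all $y\leq x$. Put
\[F_k(x,y)=f_{d_x(k)+d_y(k)}(x,y),\qquad F_{-1}=0.\]
At each point $|F_k-f|\leq2^{-k}$ for all large $k$, so $\sum_k(F_k-F_{k-1})$ converges absolutely to $f$. Each $F_k-F_{k-1}$ is constant on the pieces of a countable partition of the plane into rectangles. Splitting it into the corresponding terms does not change the sum of the absolute values.
\end{proof}

\begin{remark}
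The proof of (b)$\Rightarrow$(c) is the classical Lebesgue--Hausdorff argument. A close relative of \ref{equiv}, with limits of continuous functions in place of series, is in \cite[\S4]{LMSW}. That \Da\ puts all subsets of the plane at a finite level of the $\sigma$-algebra generated by the rectangles was noted in \cite[\S4]{RoSh}. Kunen \cite{Ku} obtained the right-hand side of \ref{equiv} from Martin's Axiom, and his proof needs only $\mathfrak p=\con$. So \ref{equiv} and \ref{abs} give Shelah's theorem, with absolute convergence.
\end{remark}

\section{Around universal functions}

\begin{definition}
A function $U:\kappa\times\kappa\to\kappa$ is {\em universal} if for every $f:\kappa\times\kappa\to\kappa$ there is $\varphi:\kappa\to\kappa$ with $f(x,y)=U(\varphi(x),\varphi(y))$ for all $x,y$. We write $\UF(\kappa)$ if there is such a $U$.
\end{definition}

Part (2) below is in \cite[\S5]{LMSW}. For \Da, part (3) follows from \cite[\S3]{RoSh}, and part (4) goes back to Rothberger (see \cite{Mi}). We include the short proofs.

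\begin{proposition}\label{nec}
\begin{enumerate}
\item \Da\ implies that there is a Borel universal function $\bR^2\to\bR$. In particular it implies $\UF(\con)$.
\item If $\kappa^{<\kappa}=\kappa$, then $\UF(\kappa)$.
\item If $\UF(\kappa)$, then $\kappa$ is regular.
\item If $\UF(\kappa)$ and $\lambda\leq\kappa<2^\lambda$, then $\cf(2^\lambda)>\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Identify $\bR$ with ${}^\omega\bR\times{}^\omega\bR$ by a Borel isomorphism. Let $U((\bar s,\bar t),(\bar s',\bar t'))$ be $\sum_n s_nt'_n$ if this converges, and $0$ otherwise.

(2) Let $\varphi(x)$ code $x$ and $f\rest(x+1)^2$. Then $f(x,y)$ can be read from $\varphi(x)$ and $\varphi(y)$ by a rule independent of $f$.

(3) Let $U$ be universal and suppose $\theta=\cf(\kappa)<\kappa$. Write $\kappa$ as an increasing union of sets $K_i$ ($i<\theta$) of size ${<}\kappa$, and pick $c_i\in\kappa\setminus U[K_i\times K_i]$. Fix injections $e_x:x\to\theta$ for $x<\theta^+$. Take $f$ with $f(x,y)=c_{e_x(y)}$ for $y<x<\theta^+$, and let $\varphi$ be as in the definition. Some $K_i$ contains $\varphi(y)$ for $\theta^+$ many $y<\theta^+$. Choose $x<\theta^+$ above $\theta$ of them, and increase $i$ so that $\varphi(x)\in K_i$. One of these $y<x$ has $j=e_x(y)\geq i$. Then $c_j\in U[K_j\times K_j]$, a contradiction.

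(4) For $k\in{}^\lambda\kappa$ let $T_k=\{\langle U(a,k(y)):y<\lambda\rangle:a<\kappa\}$. By universality, any $\kappa$ members of ${}^\lambda\kappa$ lie in a single $T_k$. If $\cf(2^\lambda)\leq\kappa$, write ${}^\lambda\kappa=\bigcup_{i<\kappa}K_i$ with $|K_i|<2^\lambda$, and pick $t_i\in{}^\lambda\kappa\setminus\bigcup_{k\in K_i}T_k$. No $T_k$ contains all the $t_i$, a contradiction.
\end{proof}

\section{Forcing a universal function}

\begin{theorem}\label{UFthm}
Assume GCH. Let $\aleph_1\leq\lambda<\kappa$ be regular and let $\cf(\Lambda)>\kappa$. There is a $({<}\lambda)$-closed, $\kappa^+$-cc forcing notion which preserves cofinalities and forces $\UF(\kappa)$ and $2^\lambda=2^\kappa=\Lambda$.
\end{theorem}

Shelah \cite{Sh90} proved the corresponding consistency result for graphs, that is, for two colours; see also Mekler \cite{Me}. From that work we take the idea of adding the universal object generically and embedding the other objects into almost disjoint sets. Conditions with components of many different sizes come from Baumgartner \cite{Ba}.

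We need $\kappa$ colours, and small conditions choosing among $\kappa$ values would collapse cardinals. So the component of size ${<}\theta$ of a condition will list fewer than $\theta$ candidates for a value $U(a,b)$, and only the smallest component will choose the value. We also add sets $R_\alpha\subseteq\kappa$ for $\alpha<\Lambda$. On $R_\alpha$ the function $U$ will copy the $\alpha$th function given by a bookkeeping.

For the rest of the section fix $\lambda,\kappa,\Lambda$ as in \ref{UFthm}. Let $N$ consist of $\lambda$ and the successor cardinals in $(\lambda,\kappa)$, and let
\[L=\{\lambda\}\cup\{\nu^+:\nu\in N\}.\]
Members of $L$ are called {\em levels}. Every $\theta\in N\cup L$ is regular, and there are fewer than $\theta$ levels ${\leq}\theta$.

\begin{definition}\label{pos}
(1) A {\em position} is a sequence $p=\langle(X^p_\theta,Y^p_\theta,R^p_\theta,S^p_\theta):\theta\in L\rangle$ such that, omitting the superscripts:
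\begin{enumerate}
\item[(a)] $X_\theta\in[\Lambda]^{<\theta}$, $Y_\theta\in[\kappa]^{<\theta}$ and $R_\theta\subseteq X_\theta\times Y_\theta$. We write $R_\theta(\alpha)=\{a:(\alpha,a)\in R_\theta\}$.
\item[(b)] $S_\theta$ is a partial function on $Y_\theta\times Y_\theta$. Each value $S_\theta(a,b)$ is a subset of $\max(a,b)+1$ of size ${<}\theta$, and is a singleton if $\theta=\lambda$.
\item[(c)] The sets $X_\theta$, $Y_\theta$, $R_\theta$, $\dom(S_\theta)$ and $S_\theta(a,b)$ increase with $\theta$.
\item[(d)] The set $\bigcup_\theta X_\theta$ of {\em coordinates} and the set $\bigcup_\theta Y_\theta$ of {\em points} have size ${<}\kappa$.
\end{enumerate}
(2) We let $p\leq q$ if for every level $\theta$:
\begin{enumerate}
\item[(e)] $X^p_\theta\subseteq X^q_\theta$, $Y^p_\theta\subseteq Y^q_\theta$, and the function $S^q_\theta$ extends $S^p_\theta$;
\item[(f)] $R^q_\theta\cap(X^p_\theta\times Y^p_\theta)=R^p_\theta$;
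\item[(g)] $R^q_\theta(\alpha)\cap R^q_\theta(\beta)\subseteq Y^p_\theta$ for all distinct $\alpha,\beta\in X^p_\theta$.
\end{enumerate}
We write $p\leq_\theta q$ if in addition $p$ and $q$ agree on the levels below $\theta$.

\noindent(3) The {\em restriction} $p\rest(\gamma,\delta)$ is obtained by intersecting $X_\theta$, $Y_\theta$, $R_\theta$ and $\dom(S_\theta)$ with $\gamma$, $\delta$, $\gamma\times\delta$ and $\delta\times\delta$, respectively. The {\em upper part} $p^{\geq\theta}$ is obtained by emptying all levels below $\theta$. Unions of positions are taken componentwise on each level.
\end{definition}

The relation $\leq$ is a partial order. Note that $p\rest(\gamma,\delta)\leq p$ may fail, because of (g). By (c), a position is determined by fewer than $\kappa$ items, each together with the first level on which it appears. So there are $\Lambda$ positions.

Fix $\pi:\kappa\to\kappa$ all of whose fibres are unbounded. Let $\langle E_\alpha:\alpha<\Lambda\rangle$ list, each $\Lambda$ times, all sets of at most $\kappa$ quadruples $(t,x,y,c)$, where $t$ is a position and $x,y,c<\kappa$.

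\begin{definition}\label{cond}
A {\em demand} of a position $p$ is a tuple $(\theta,\alpha,a,b)$ with $a,b\in R^p_\theta(\alpha)$. Its {\em height} is $\max(a,b)$. Two demands which differ only in $\alpha$ are {\em rivals}. The following notions are defined by recursion on the coordinates.
\begin{enumerate}
\item A {\em condition} is a position all of whose demands are met. For $\gamma\leq\Lambda$ and $\delta\leq\kappa$, let $\bP_{\gamma,\delta}$ be the set of conditions $p$ with $p=p\rest(\gamma,\delta)$, ordered by $\leq$.
\item For $\alpha<\Lambda$, $a,b<\kappa$ and $\delta=\max(a,b)$, let $\dot F_\alpha(a,b)$ be a $\bP_{\alpha,\delta}$-name for the least $c\leq\delta$ such that $(t,\pi(a),\pi(b),c)\in E_\alpha$ for some $t$ in the generic filter, and for $0$ if there is no such $c$.
\item A demand $(\theta,\alpha,a,b)$ of height $\delta$ is {\em met} in $p$ if $(a,b)\in\dom(S^p_\theta)$ and some $t\in\bP_{\alpha,\delta}$ with $t\leq p^{\geq\theta}\rest(\alpha,\delta)$ forces in $\bP_{\alpha,\delta}$ that $\dot F_\alpha(a,b)\in S^p_\theta(a,b)$.
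\end{enumerate}
A position $p$ is {\em safe} if every demand $(\theta,\alpha,a,b)$ which is not met in $p$ has no rival in $p$ and satisfies $(a,b)\notin\dom(S^p_\theta)$.
\end{definition}

\begin{proposition}\label{basic}
\begin{enumerate}
\item Taking restrictions and upper parts preserves $\leq$, and $p^{\geq\theta}\leq p$. If $p\leq q$, then every demand met in $p$ is met in $q$.
\item Restrictions and upper parts of conditions are conditions. Upper parts of safe positions are safe.
\item Let $p$ and $u$ be safe, with $u=u^{\geq\theta}\geq p^{\geq\theta}$. Let $q$ agree with $p$ below $\theta$ and with $u$ from $\theta$ on. Then $q$ is safe and $q\geq_\theta p$. If $p$ and $u$ are conditions, so is $q$.
\item Suppose an increasing chain of safe positions is built in fewer than $\kappa$ steps, with unions at limits, and each level $\theta$ is changed in fewer than $\theta$ steps. Then these unions and the union of the whole chain are safe positions extending all earlier terms. The same holds for conditions.
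\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is read off the definitions. For (2) and (3), note that whether $(\theta,\alpha,a,b)$ is met in $p$ depends only on $S^p_\theta(a,b)$ and $p^{\geq\theta}\rest(\alpha,\max(a,b))$, and use (1). In (4), the bounds on sizes hold because $\kappa$ and the levels are regular. A demand which is not met in the union is not met in any term. If it has a rival in the union, or its pair is in $\dom(S_\theta)$, then this is already so in some term.
\end{proof}

\begin{proposition}\label{glue}
Let $p$ be a safe position in which all demands of height ${<}\delta$ are met. Then $p\rest(\gamma,\delta)\in\bP_{\gamma,\delta}$. If $r\in\bP_{\gamma,\delta}$ extends $p\rest(\gamma,\delta)$, then $q=p\cup r$ is a safe position, $q\geq p$, and $q\rest(\gamma,\delta)=r$.
\end{proposition}

\begin{proof}
The first assertion follows as in \ref{basic}(2). The function $S^q_\theta$ agrees with $S^r_\theta$ on $\delta\times\delta$ and with $S^p_\theta$ elsewhere, so $q$ is a position, and $q\rest(\gamma,\delta)=r$. A violation of (f) or (g) for $p,q$ would involve only pairs from $R^r_\theta$, contradicting $r\geq p\rest(\gamma,\delta)$. Thus $q\geq p$.

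A demand of $q$ of height ${<}\delta$ is a demand of $r$ or of $p$, so it is met. Let $(\theta,\alpha,a,b)$ be a demand which is not met in $q$. One of $a,b$ is ${\geq}\delta$. Hence $(a,b)\notin\dom(S^r_\theta)$, and $\alpha$, as well as the coordinate of any rival, belongs to $X^p_\theta$. If $a,b\in Y^p_\theta$, then by (f) the demand and its rivals are demands of $p$, and we use the safety of $p$. Otherwise $(a,b)\notin\dom(S^p_\theta)$, and (g) excludes a rival.
\end{proof}

\begin{lemma}\label{key}
For all $\gamma\leq\Lambda$ and $\delta\leq\kappa$ the following hold.
\begin{enumerate}
\item[(A)] Every safe position with coordinates in $\gamma$ has an extension in $\bP_{\gamma,\kappa}$.
\item[(B)] Let $\nu\in N\cup\{\kappa\}$ and $\theta=\nu^+$. If $q_i\in\bP_{\gamma,\delta}$ for $i<\theta$, and $q_i^{\geq\theta}\leq q_j^{\geq\theta}$ for $i<j$, then two of the $q_i$ are compatible in $\bP_{\gamma,\delta}$.
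\item[(C)] Let $\nu\in N$, $\theta=\nu^+$, $p\in\bP_{\gamma,\delta}$, and let $\dot\tau$ be a $\bP_{\gamma,\delta}$-name for an ordinal. There are $q\geq_\theta p$ in $\bP_{\gamma,\delta}$ and a set $T$ of size ${\leq}\nu$ such that $q^{\geq\theta}\Vdash\dot\tau\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\gamma$. All positions below have their coordinates in $\gamma$.

\medskip\noindent(A) We prove by induction on $\xi\leq\kappa$:
\begin{enumerate}
\item[$(*)_\xi$] for every level $\theta$ and every safe $p$ there is a safe $q\geq_\theta p$ in which all demands of level ${\geq}\theta$ and height ${<}\xi$ are met.
\end{enumerate}
The case $\xi=\kappa$, $\theta=\lambda$ is (A).

\begin{claim}\label{one}
Assume $(*)_\eta$. If $p$ is safe and $(\theta,\alpha,a,b)$ is a demand of $p$ of height $\eta$, then this demand is met in some safe $q\geq_\theta p$.
\end{claim}

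\begin{proof}[Proof of the claim]
By \ref{basic}(3) we may assume $p=p^{\geq\theta}$. By $(*)_\eta$ we may then assume that all demands of $p$ of height ${<}\eta$ are met. So $p\rest(\alpha,\eta)\in\bP_{\alpha,\eta}$.

We extend this condition in $\bP_{\alpha,\eta}$, making one step for each level $\rho$ with $\theta\leq\rho\leq\max(\eta,\lambda)$. If $\rho=\lambda$, we decide $\dot F_\alpha(a,b)$. If $\rho>\lambda$, we apply (C) for $\alpha<\gamma$ to this name, changing only levels ${\geq}\rho$. By \ref{basic}(4) we end with a condition $r\geq_\theta p\rest(\alpha,\eta)$.

For each level $\rho\geq\theta$, let $T_\rho\subseteq\eta+1$ be the set of values which extensions of $r^{\geq\rho}$ in $\bP_{\alpha,\eta}$ force for $\dot F_\alpha(a,b)$. These sets increase with $\rho$. We have $|T_\rho|<\rho$: by construction if $\rho\leq\max(\eta,\lambda)$, and trivially otherwise. If $\theta=\lambda$, then $T_\lambda$ is a singleton.

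By \ref{glue}, $p'=p\cup r$ is safe, $p'\geq_\theta p$ and $p'\rest(\alpha,\eta)=r$. For every level $\rho\geq\theta$, the tuple $(\rho,\alpha,a,b)$ is a demand of $p'$. If $(a,b)\in\dom(S^{p'}_\rho)$, then this demand is met, so $T_\rho\subseteq S^{p'}_\rho(a,b)$. Such levels form a final segment of $L$. On the remaining levels $\rho\geq\theta$ put $S_\rho(a,b)=T_\rho$. The result is a position $q\geq_\theta p'$. On each level that we changed, the demand $(\rho,\alpha,a,b)$ has no rival and is now met, as witnessed by $r^{\geq\rho}$. So $q$ is safe.
\end{proof}

Assume $(*)_\eta$ for all $\eta<\xi$, and let $\theta,p$ be given. We extend $p$ in $\omega$ rounds. At the start of a round, list all triples $(\alpha,a,b)$ which give a demand of level ${\geq}\theta$ and height ${<}\xi$ of the current position. For each triple in turn, apply \ref{one} to its demand of least level ${\geq}\theta$. By (c) and safety, its demands on higher levels are then met too.

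By (d), a round has fewer than $\kappa$ steps. A step which changes level $\rho$ comes from a triple which lay in $X_\rho\times Y_\rho\times Y_\rho$ at the start of the round, and there are fewer than $\rho$ such triples. Since $\kappa$ and the levels are regular and uncountable, \ref{basic}(4) applies to the whole construction. Each demand of the union is present at the start of some round, so the union witnesses $(*)_\xi$.

\medskip\noindent(B) Let $X_i$ and $Y_i$ be the unions of the sets $X^{q_i}_\rho$ and $Y^{q_i}_\rho$, respectively, over the levels $\rho<\theta$. They have size ${<}\nu$. As $\nu^{<\nu}=\nu$, we may assume that they form $\Delta$-systems with roots $X$ and $Y$.

There are sets $Z,C\subseteq\kappa$ of size ${\leq}\nu$ such that, for all $i$ and all levels $\rho<\theta$,
\begin{align*}
R^{q_i}_\rho(\alpha)\cap R^{q_i}_\rho(\beta)&\subseteq Z&&\text{for distinct }\alpha,\beta\in X,\\
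S^{q_i}_\rho(a,b)&\subseteq C&&\text{for }(a,b)\in\dom(S^{q_i}_\rho)\cap(Y\times Y).
\end{align*}
If $\nu=\kappa$, take $Z=C=\kappa$. Otherwise $\theta$ is a level and $X\subseteq X^{q_0}_\theta$, so $Z=Y^{q_0}_\theta$ works by (c) and (g). For $C$ take the union of all $S^{q_i}_\theta(a,b)$ with $a,b\in Y$. It has size ${\leq}\nu$, since such a value, once defined, does not change as $i$ increases.

Discarding at most $\nu$ indices, we may assume $Y_i\cap Z\subseteq Y$ for all $i$. Consider the statements
\[\alpha\in X_\rho,\quad a\in Y_\rho,\quad(\alpha,a)\in R_\rho,\quad(a,b)\in\dom(S_\rho),\quad c\in S_\rho(a,b)\]
with $\alpha\in X$, $a,b\in Y$ and $c\in C$. For each $i$, fewer than $\nu$ of them hold in $q_i$ on some level $\rho<\theta$. Record these, each with the first level on which it holds. There are at most $\nu^{<\nu}=\nu$ possible records, so some $i<j$ have the same one.

Let $q$ be $q_i\cup q_j$ on the levels below $\theta$, and $q_j$ on the others. Since the records agree and $q_i^{\geq\theta}\leq q_j^{\geq\theta}$, this is a position, and (e), (f) hold for $q_i,q$. To check (g) on a level $\rho<\theta$, suppose that $\alpha,\beta\in X^{q_i}_\rho$ are distinct and that $a\in R^q_\rho(\alpha)\cap R^q_\rho(\beta)$ is not in $Y^{q_i}_\rho$. Then $(\alpha,a)$ and $(\beta,a)$ come from $q_j$. So $\alpha,\beta\in X$ and $a\in Y_j\cap Z\subseteq Y$. The records agree, so $a\in Y^{q_i}_\rho$, a contradiction. Thus $q\geq q_i$, and in the same way $q\geq q_j$.

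The demands of $q_i$ and of $q_j$ are met in $q$. Any other demand of $q$ has a level $\rho<\theta$, a coordinate $\alpha\in X^{q_i}_\rho\cap X^{q_j}_\rho$, and points
\[a'\in R^{q_i}_\rho(\alpha)\setminus R^{q_j}_\rho(\alpha),\qquad b'\in R^{q_j}_\rho(\alpha)\setminus R^{q_i}_\rho(\alpha),\]
in one of the two orders. By (f), $a'\notin Y^{q_j}_\rho$ and $b'\notin Y^{q_i}_\rho$. So its pair is not in $\dom(S^q_\rho)$. If it had a rival with coordinate $\beta$, then $a'\in R^q_\rho(\beta)$ would give $\beta\in X^{q_i}_\rho$, and $b'$ would violate (g) for $q_i,q$.

Hence $q$ is safe. By (A) it extends to a condition, whose restriction to $(\gamma,\delta)$ extends both $q_i$ and $q_j$.

\medskip\noindent(C) By \ref{basic}(3) we may assume $p=p^{\geq\theta}$. Put $u_0=p$. Given $u_i$, choose if possible $q_i\geq u_i$ in $\bP_{\gamma,\delta}$ which decides $\dot\tau$ and is incompatible with all $q_j$, $j<i$. Let $u_{i+1}=q_i^{\geq\theta}$, and take unions at limits. By (B) the construction stops at some $i<\theta$. Then $q=u_i$ forces that $\dot\tau$ is one of the values decided by the $q_j$, $j<i$.
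\end{proof}

\begin{proof}[Proof of Theorem \ref{UFthm}]
Let $\bP=\bP_{\Lambda,\kappa}$. It is $({<}\lambda)$-closed by \ref{basic}(4), and $\kappa^+$-cc by \ref{key}(B) with $\nu=\kappa$.

Let $\lambda\leq\sigma<\kappa$, and let $\dot g$ be a name for a function from $\sigma$ to the ordinals. Starting from any condition, apply \ref{key}(C) successively to $\dot g(i)$, $i<\sigma$, with $\nu_i=\max(\lambda,|i|^+)\leq\sigma$. The level $\lambda$ never changes, and a level $\nu^+$ changes only in steps $i<\nu$. So \ref{basic}(4) applies. We conclude that
\begin{enumerate}
\item[$(\oplus)$] the range of $\dot g$ is forced to be contained in a ground model set of size $\sigma$.
\end{enumerate}
Together with the closure and the chain condition, this shows that $\bP$ preserves cofinalities.

Let $G\subseteq\bP$ be generic. By \ref{glue} and \ref{key}(A), if $p\in\bP$ and $r\geq p\rest(\alpha,\delta)$ in $\bP_{\alpha,\delta}$, then some $q\geq p$ has $q\rest(\alpha,\delta)\geq r$. So restriction is a projection, and the conditions $p\rest(\alpha,\delta)$, $p\in G$, generate a generic filter $G_{\alpha,\delta}\subseteq\bP_{\alpha,\delta}$. This filter includes $G\cap\bP_{\alpha,\delta}$. Put $R_\alpha=\bigcup_{p\in G}R^p_\lambda(\alpha)$. Let $U(a,b)$ be the member of $S^p_\lambda(a,b)$ if this is defined for some $p\in G$, and $0$ otherwise.

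Suppose $p\in\bP$, $\alpha<\Lambda$, and $a<\kappa$ is not a point of $p$. Add $\alpha$ to $X_\theta$, $a$ to $Y_\theta$ and $(\alpha,a)$ to $R_\theta$, on every level. This gives a safe extension of $p$, and \ref{key}(A) extends it to a condition. Hence $R_\alpha$ meets every fibre of $\pi$ in an unbounded set. Also, any two coordinates lie in $X^p_\lambda$ for some $p\in G$. So by (g), $|R_\alpha\cap R_\beta|<\lambda$ for $\alpha\neq\beta$.

Choose a subset of size $\lambda$ of each $R_\alpha$. These $\Lambda$ sets are distinct. By $(\oplus)$, each is contained in one of the $\kappa$ ground model members of $[\kappa]^\lambda$. Hence $2^\lambda\geq\Lambda$ in $\bV[G]$. Counting names gives $2^\kappa\leq\Lambda$.

It remains to show that $U$ is universal. Let $\dot f$ be a name for a function $\kappa\times\kappa\to\kappa$, with value $f$. For $x,y<\kappa$ choose a maximal antichain $I_{x,y}\subseteq\bP$ of conditions deciding $\dot f(x,y)$. By the chain condition and $\cf(\Lambda)>\kappa$, there is $\alpha<\Lambda$ such that all these antichains lie in $\bP_{\alpha,\kappa}$ and
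\[E_\alpha=\{(t,x,y,c):t\in I_{x,y},\ t\Vdash\dot f(x,y)=c\}.\]
Let $t_{x,y}$ be the member of $I_{x,y}\cap G$. As $\kappa$ is still regular, for each $x<\kappa$ we can choose $\varphi(x)\in R_\alpha$ with $\pi(\varphi(x))=x$, so large that
\[t_{y,z}\in\bP_{\alpha,\varphi(x)}\quad\text{and}\quad f(y,z)\leq\varphi(x)\qquad\text{for all }y,z\leq x.\]

Fix $x,y$, and put $a=\varphi(x)$, $b=\varphi(y)$, $\delta=\max(a,b)$. Then $t_{x,y}\in G_{\alpha,\delta}$ and $f(x,y)\leq\delta$. No other member of $I_{x,y}$ is in $G_{\alpha,\delta}$, since conditions compatible in $\bP_{\alpha,\delta}$ are compatible in $\bP$. So $G_{\alpha,\delta}$ interprets $\dot F_\alpha(a,b)$ as $f(x,y)$. Finally, $(\lambda,\alpha,a,b)$ is a demand of some $p\in G$. It is met, and its witness belongs to $G_{\alpha,\delta}$. Therefore $U(a,b)=f(x,y)$.
\end{proof}

\section{From a universal function to series}

We use the almost disjoint coding of Martin and Solovay \cite{MS}. As in Kunen \cite{Ku}, we apply it to the two triangles of the square separately. The new point is that only one relation has to be coded.

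\begin{definition}
For $Z\subseteq{}^\omega2$, the forcing notion $\bQ(Z)$ consists of the pairs $(s,F)$, where $s:{}^{<n}2\to2$ for some $n<\omega$ (the {\em length} of $s$) and $F\subseteq Z$ is finite. We let $(s,F)\leq(s',F')$ if $s\subseteq s'$, $F\subseteq F'$, and $s'(z\rest m)=0$ whenever $z\in F$ and $z\rest m\in\dom(s')\setminus\dom(s)$.
\end{definition}

This forcing is $\sigma$-centered and adds a function $r:{}^{<\omega}2\to2$. By density, a ground model $z\in{}^\omega2$ is outside $Z$ if and only if $r(z\rest m)=1$ for infinitely many $m$.

\begin{theorem}\label{ccc}
Suppose that $\kappa\geq\aleph_2$, $\kappa^{\aleph_0}=\kappa$ and $\UF(\kappa)$. Then there are ccc forcing notions $\bB^0,\bB^1$ of size $\kappa$, both forcing $\con=\kappa$ and \Da, such that \Dabs\ fails after $\bB^0$ and holds after $\bB^1$.
\end{theorem}

\begin{proof}
Let $U$ be universal. By \ref{nec}(3), $\kappa$ is regular. Choose distinct ordinals $\xi(a,\ell)<\kappa$, for $a<\kappa$ and $\ell<2$, with
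\[\xi(a,\ell)>U(a,b),\,U(b,a)\qquad\text{for all }b\leq a.\]
Do this so that $\kappa$ many nonzero ordinals below $\kappa$ are left unused, and call these {\em idle}.

We build a finite support iteration $\langle\bB_\xi:\xi\leq\kappa\rangle$ of ccc forcing notions, with $|\bB_\xi|\leq\kappa$. By the usual bookkeeping we choose at the same time countable sets $I_c\subseteq\bB_c$ ($c<\kappa$), so that every countable subset of $\bB_\kappa$ is some $I_c$. Write $G$ for the generic filter and put
\[A^*=\{(a,b)\in\kappa\times\kappa:I_{U(a,b)}\cap G\neq\emptyset\}.\]
The first iterand adds $\kappa$ Cohen reals $z_b\in{}^\omega2$, $b<\kappa$. At stage $\xi(a,\ell)$ we force with $\bQ(Z_{a,\ell})$, where
\[Z_{a,0}=\{z_b:b\leq a,\ (a,b)\in A^*\},\qquad Z_{a,1}=\{z_b:b\leq a,\ (b,a)\in A^*\}.\]
By the choice of $\xi(a,\ell)$, this set is known at that stage. At the idle stages we force with $\bQ(\emptyset)$ to get $\bB^0$, and with Hechler forcing to get $\bB^1$. Let $r_\xi$ be the function added at stage $\xi$ by an iterand $\bQ(Z)$. In both cases $\con=\kappa$ in $\bV[G]$.

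We have $(a,b)\notin A^*$ if and only if $z_b\notin Z_{a,0}$ and $z_a\notin Z_{b,1}$. The set of pairs with $z_b\notin Z_{a,0}$ is
\[\bigcap_{n<\omega}\ \bigcup_{m\geq n}\ \bigcup_{w\in{}^m2}\{a:r_{\xi(a,0)}(w)=1\}\times\{b:w\subseteq z_b\},\]
and the other set is described symmetrically. So the complement of $A^*$ is in $\cR_{\sigma\delta}$.

Let $A\subseteq\kappa\times\kappa$ be in $\bV[G]$. By the ccc there is $f:\kappa\times\kappa\to\kappa$ in $\bV$ such that $(x,y)\in A$ if and only if $I_{f(x,y)}\cap G\neq\emptyset$. Take $\varphi\in\bV$ with $f(x,y)=U(\varphi(x),\varphi(y))$. Then $A$ is the preimage of $A^*$ under $\varphi\times\varphi$, so its complement is in $\cR_{\sigma\delta}$. As $A$ was arbitrary, \ref{equiv} gives \Da.

After $\bB^1$ we have $\mathfrak b=\kappa$, so \Dabs\ holds by \ref{abs}.

Now consider $\bB^0$. For idle $\beta$ put $v_\beta=\sum_m2^{-m}r_\beta(0^m)$, where $0^m$ is the sequence of $m$ zeros. For each $x<\kappa$ fix in $\bV$ distinct idle ordinals $\beta(x,i)>x$, $i<\omega_1$. Suppose toward a contradiction that
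\[v_{\beta(x,i)}=\sum_ng_n(x)h_n(i)\qquad(x<\kappa,\ i<\omega_1),\]
with absolute convergence. Since $\kappa\geq\aleph_2$ is regular, $\langle h_n:n<\omega\rangle\in\bV[G\cap\bB_x]$ for some $0<x<\kappa$. We work in this model and write $\beta_i=\beta(x,i)$.

The remaining forcing is a finite support iteration of forcing notions $\bQ(\dot Z)$, where each $\dot Z$ is a set of reals from the present model. We use only the dense set of conditions $p$ in which each $p(\beta)$ is an actual pair $(s^p_\beta,F^p_\beta)$. Take names $\dot t_n$ and a condition $p$ forcing that $\sum_n\dot t_nh_n(i)$ converges absolutely to $v_{\beta_i}$ for all $i$. Choose $p_i\geq p$ with $\beta_i\in\dom(p_i)$ which forces an integer bound on $\sum_n|\dot t_nh_n(i)|$. There is an uncountable $J\subseteq\omega_1$ such that, for $i\in J$:
\begin{itemize}
\item the bound does not depend on $i$;
\item the sets $\dom(p_i)$ form a $\Delta$-system with root $D$, and $\beta_i\notin D$;
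\item $p_i(\beta_i)=(s,\emptyset)$ for a fixed $s$, of length $k$ say;
\item for $\beta\in D$, neither $s^{p_i}_\beta$ nor $|F^{p_i}_\beta|$ depends on $i$.
\end{itemize}
Let $w_i$ consist of $\langle h_n(i):n<\omega\rangle$ and of enumerations of the sets $F^{p_i}_\beta$, $\beta\in D$. These are points of one separable metric space. Removing countably many indices, we may assume that for $i\in J$ every neighbourhood of $w_i$ contains $w_j$ for uncountably many $j\in J$.

\begin{claim}\label{osc}
Let $i\in J$, let $O$ be a neighbourhood of $w_i$, and let $(s',\emptyset)\geq(s,\emptyset)$. Then $p_i$ forces that for some $j\in J$ we have $w_j\in O$, $s'\subseteq r_{\beta_j}$, and $p_j$ is in the generic filter.
\end{claim}

\begin{proof}[Proof of the claim]
Let $q\geq p_i$. Choose $j\in J$ with $w_j\in O$ and $\dom(p_j)\cap\dom(q)=D$. Take $w_j$ so close to $w_i$ that, for $\beta\in D$, corresponding members of $F^{p_j}_\beta$ and $F^{p_i}_\beta$ agree up to the length of $s^q_\beta$. Then $(s^q_\beta,F^q_\beta\cup F^{p_j}_\beta)$ extends both $q(\beta)$ and $p_j(\beta)$. Use this pair at each $\beta\in D$, use $(s',\emptyset)$ at $\beta_j$, and elsewhere copy $q$ or $p_j$. By induction on the stages, this is a condition extending $q$ and $p_j$.
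\end{proof}

Take a generic filter containing some $p_i$, $i\in J$, and let $T$ be the set of $j\in J$ with $p_j$ in the filter. Give $T$ the topology induced by $j\mapsto w_j$, so that every $h_n$ is continuous on $T$. Apply \ref{osc} once with $s'(0^k)=1$, and once with $s'(0^k)=s'(0^{k+1})=0$. It follows that $j\mapsto v_{\beta_j}$ has oscillation at least $2^{-k-1}$ on every nonempty open subset of $T$.

On the other hand, $M=\sup_{j\in T}\sum_n|t_nh_n(j)|$ is finite. Let $\varepsilon=2^{-k-3}$. For some $m$, the open set
\[\Big\{j\in T:\sum_{n<m}|t_nh_n(j)|>M-\varepsilon\Big\}\]
is nonempty. On it, $v_{\beta_j}$ differs by less than $\varepsilon$ from the continuous function $\sum_{n<m}t_nh_n(j)$. So on a smaller nonempty open set the oscillation is at most $3\varepsilon<2^{-k-1}$, a contradiction.
\end{proof}

We can now put the pieces together.

\begin{conclusion}\label{main}
Assume GCH, and let $\aleph_2\leq\kappa\leq\Lambda$ be cardinals. The following are equivalent.
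\begin{enumerate}
\item[(a)] Some cofinality preserving forcing extension satisfies \Da, $2^{\aleph_0}=\kappa$ and $2^{\aleph_1}=\Lambda$.
\item[(b)] Some such extension satisfies \Dabs.
\item[(c)] Some such extension satisfies the negation of \Dabs.
\item[(d)] $\kappa$ is regular, and either $\Lambda=\kappa$ or $\cf(\Lambda)>\kappa$.
\end{enumerate}
Moreover, let $\aleph_1\leq\lambda<\kappa$ be regular and let $\cf(\Lambda)>\kappa$. Then \Da\ can be forced, with or without \Dabs, so that $2^\sigma=\kappa$ for $\aleph_0\leq\sigma<\lambda$ and $2^\sigma=\Lambda$ for $\lambda\leq\sigma\leq\kappa$.
\end{conclusion}

\begin{proof}
Each of (b), (c) implies (a), and (a) implies (d) by \ref{nec}.

For the last assertion, force first as in \ref{UFthm}. In the extension $\UF(\kappa)$ holds, $\kappa^\sigma=\kappa$ for $\sigma<\lambda$, and $\kappa^\sigma=2^\sigma=\Lambda$ for $\lambda\leq\sigma\leq\kappa$. Now apply \ref{ccc}. A ccc forcing notion of size $\kappa$ forces $2^\sigma$ to be at most the old value of $\kappa^\sigma$, so we get the stated values.

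Taking $\lambda=\aleph_1$ gives (b) and (c) from (d) when $\Lambda>\kappa$. When $\Lambda=\kappa$, apply \ref{nec}(2) and \ref{ccc} in the ground model.
\end{proof}

By \ref{nec}(1), we obtain a positive answer to both questions of \cite{LMSW}.

\begin{conclusion}
If ZFC is consistent, then it is consistent that $2^{\aleph_0}=\aleph_2$, $2^{\aleph_1}=\aleph_3$, \Dabs\ holds, and there is a Borel universal function on the reals.
\end{conclusion}

\begin{remark}
Conclusion \ref{main} covers continuum functions which take at most two values on the infinite cardinals below $\con$. We have not settled whether the restrictions in \ref{nec}(3),(4) are also the only ones, over a model of GCH, when three or more values are prescribed.
\end{remark}

\end{document}
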